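\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pt}{{\bullet}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}

\title{The $f$-vectors of 3-polytopes with mirror symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group $G\subset O(3)$ restricts the numbers of vertices and faces of the convex polytopes that it preserves. The possible pairs were found by Steinitz for the trivial group, and by Ring and Sch\"uler for the groups without reflections. We find them for all the remaining groups. In each case the answer consists of explicit congruences and inequalities, with at most six exceptional pairs, which we list. We also prove that, for every finite $G\subset O(3)$, all but finitely many of the possible pairs are attained by a polytope whose combinatorial automorphism group is exactly $G$.
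\end{abstract}

\section{Introduction}

Let $G$ be a finite subgroup of $O(3)$. A \emph{$G$-polytope} is a three-dimensional convex polytope $P$ such that $gP=P$ for every $g\in G$. Its $f$-vector is the pair $f(P)=(f_0,f_2)$ that counts its vertices and its two-dimensional faces; the number of edges is then given by Euler's formula. We denote by $F(G)$ the set of the $f$-vectors of all $G$-polytopes.

The purpose of this paper is to complete the determination of the sets $F(G)$.

The problem starts with Steinitz, who proved in 1906 (see \cite{St}) that for the trivial group one obtains
\[\F=\{(f_0,f_2)\in\Z^2 \mid 2f_0-f_2\geq 4,\ 2f_2-f_0\geq 4\}.\]
Ring and Sch\"uler posed the question for an arbitrary $G$ in \cite{RS} and answered it when $G$ contains no reflection. In Section 8 of that paper they left open the groups that contain a reflection. These are the four series $C_{nv}$, $C_{nh}$, $D_{nh}$, $D_{nd}$ and the four groups $T_h$, $T_d$, $O_h$, $I_h$. They include the full symmetry groups of the Platonic solids, of the prisms and of the antiprisms.

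Theorem \ref{teo:main} gives $F(G)$ for all of them. The strategy of growing a cone of $f$-vectors from a few small polytopes is due to Steinitz, and was made equivariant in \cite{RS} by stacking and truncating along free orbits. In the presence of a reflection a free orbit is twice as large as the step allowed by the congruences, so one has to work on the mirrors. The mirrors also produce new obstructions. For instance, some polytope with 120 vertices and 212 faces is invariant under the rotations of the icosahedron, but none is invariant under its full symmetry group.

Our main tool is a \emph{tower}. This is a sequence of smaller and smaller polygons, placed above a face and invariant under its stabilizer, of whose orbit we take the convex hull. Stabilizer-invariant data at well separated scales are used in a similar way in Gaiffi's construction of permutonestohedra \cite{Ga}, and towers with one storey are essentially those of \cite{RS}. Several of our small polytopes come from Conway's operations; see \cite{BGS} for a description of these as subdivisions of a chamber.

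We also study the polytopes that have no symmetry besides $G$. Section 8 of \cite{RS} contains a finiteness conjecture, which we read as follows: only finitely many vectors of $F(G)$ are lost if the symmetry group is required to be exactly $G$. Theorem \ref{teo:aut} proves this for every finite $G$, whether symmetries are meant to be Euclidean, linear or combinatorial. We do not list the lost vectors. The idea of destroying unwanted automorphisms by means of vertex degrees is borrowed from Schulte and Williams \cite{SW}. The least number of vertices of a polyhedron with a given automorphism group is studied in \cite{Maf}.

The paper is organized as follows. Section \ref{sec:recall} recalls the point groups and fixes the notation. Section \ref{sec:constr} contains the constructions and the statements of the two theorems. Theorem \ref{teo:main} is proved in Section \ref{sec:axial} for the four series and in Section \ref{sec:poly} for the other groups. Theorem \ref{teo:aut} is proved in Section \ref{sec:aut}. Section \ref{sec:examples} contains some examples and a remark on dimension four.

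\section{Point groups, poles and mirrors}
\label{sec:recall}

Let $C_{nv}$ be the group of order $2n$ generated by the reflections in two vertical planes at angle $\pi/n$, and put $C_s=C_{1v}$. Let $\rho$ be the reflection in the horizontal plane.
\begin{itemize}
\item $D_{nh}$ is generated by $C_{nv}$ and $\rho$, and $C_{nh}$ by $\rho$ and the rotations of $C_{nv}$.
\item $D_{nd}$ is generated by $C_{nv}$ and the product of $\rho$ with the rotation by $\pi/n$ about the vertical axis.
\item $T_d$, $O_h$, $I_h$ are the symmetry groups of the regular tetrahedron, octahedron and icosahedron.
\item $T_h\subset O_h\cap I_h$ is generated by the sign changes and the cyclic permutations of the coordinates.
\end{itemize}
Up to conjugacy, $C_s$ and these groups (with $n\geq2$) are all the finite subgroups of $O(3)$ that contain a reflection; see \cite[Chapter 2]{GB}. We write $G^+$ for the rotation subgroup of $G$ and put $m=|G^+|$.

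The word \emph{face} will always mean two-dimensional face, and $\N$ contains $0$. We may assume that a $G$-polytope has the origin in its interior. Its polar is then a $G$-polytope, so $F(G)$ is invariant under the exchange of the two coordinates. As in \cite{RS}, $S^\diamond$ is the union of a set $S\subset\Z^2$ with its image under this exchange. By Euler's formula
\[a:=2f_0-f_2-4=\sum_{\text{faces}}(\text{number of sides}-3),\qquad
b:=2f_2-f_0-4=\sum_{\text{vertices}}(\text{degree}-3),\]
and $\F$ is given by $a\geq0$, $b\geq0$.

A \emph{mirror} is the plane of a reflection of $G$. A \emph{pole of order $k\geq2$} is a ray whose stabilizer in $G^+$ has order $k$.

\begin{defin}
A vertex or a face of a $G$-polytope is \emph{free} if its stabilizer is trivial. It is a \emph{mirror} vertex or face if its stabilizer is generated by one reflection. It is \emph{polar} if its stabilizer contains a nontrivial rotation.
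\end{defin}

There are no other cases, because the stabilizer fixes a nonzero point. A pole of order $k$ meets the boundary of $P$ in a polar vertex, in the centre of a polar face or, only if $k=2$, in the midpoint of an edge, which we also call polar. A polar face is orthogonal to its pole, and the number of its sides is a multiple of $k$.

The group $G^+$ acts freely on the other vertices and faces. Therefore $f(P)$ is congruent modulo $m$ to the pair that counts the polar vertices and the polar faces. This observation, taken from \cite{RS}, gives all the congruences below. If $G$ contains a reflection, a mirror orbit has $m$ elements and a free orbit has $2m$.

\begin{lemma}
\label{lem:mirror}
Let $G$ be $C_{2v}$ or $T_h$, and let $P$ be a $G$-polytope.
\begin{itemize}
\item[a)] The endpoints of a polar edge lie on a mirror, and the two faces that contain it are invariant under a reflection.
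\item[b)] If all the vertices of $P$ lie on mirrors, then every mirror face contains a polar edge.
\end{itemize}
\end{lemma}
\begin{proof}
The mirrors are pairwise orthogonal, and they meet in the axes of order two. A polar edge is orthogonal to its axis and invariant under the two reflections that fix it. So it lies in one mirror and is orthogonal to another, which gives a).

Let a mirror face be invariant under the reflection $\sigma$. It has a vertex $v\neq\sigma v$, and $v$ lies on another mirror. The midpoint of $v$ and $\sigma v$ then lies on an axis. It is not a vertex, and it is not interior to the face, which is not polar. Hence it lies in the interior of an edge of the face.
\end{proof}

\section{The construction of symmetric polytopes}
\label{sec:constr}

\subsection{Towers and subdivisions}

A \emph{profile} is a finite set $N$ of unit vectors in a plane that is empty, or is a pair of opposite vectors, or positively spans the plane. In the last case it is called \emph{polygonal}. Its \emph{layer} $Q(N)$ is, respectively, the origin, a centred segment orthogonal to $N$, or the polygon $\{x\mid (x,\nu)\leq1\ \forall\nu\in N\}$. The profile of a polygon is the set of its outer unit normals.

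Take two layers or polygons with profiles $N,N'$ in parallel planes. The lateral faces of their convex hull form a \emph{band}. The band has one face for each vector of $N\cup N'$: a trapezoid if the vector is in $N\cap N'$, and a triangle otherwise.

\begin{lemma}
\label{lem:tower}
Let $\Gamma$ be a face of a $G$-polytope $P$, with profile $N_0$ and stabilizer $H$. Let $N_1,\dots,N_r$ be $H$-invariant profiles, all polygonal except possibly $N_r$. Then there is a $G$-polytope whose boundary is obtained from that of $P$ by replacing each face of the orbit of $\Gamma$ with a \emph{tower}. The tower consists of the bands $(N_0,N_1),\dots,(N_{r-1},N_r)$ and of a top layer with profile $N_r$.
\end{lemma}
\begin{proof}
Let $c$ be the centroid of $\Gamma$ and $\nu$ its outer normal. The set $Q=c+\epsilon_1(\nu+Q(N_1))$ is $H$-invariant. As $\epsilon_1\to0^+$, the planes of the faces of $\conv(\Gamma\cup Q)$ tend to the plane of $\Gamma$. The vertices of $P$ outside $\Gamma$ and the points $gc$, $g\notin H$, lie strictly beneath this plane. Moreover, every $gc$ lies strictly beneath the faces that are not in the orbit of $\Gamma$.

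Hence, for small $\epsilon_1$, the old faces outside the orbit of $\Gamma$, and the images of the faces of $\conv(\Gamma\cup Q)$ other than $\Gamma$, are faces of $\conv(P\cup GQ)$. They form a closed surface, so there are no further faces. Now we repeat the argument on the face $Q$ with a sufficiently small $\epsilon_2$, and so on.
\end{proof}

The stabilizer of a new vertex or face of the tower over $\Gamma$ is contained in $H$. Two towers with $r=1$ will be used often:
\begin{itemize}
\item a \emph{pyramid} ($N_1=\emptyset$) on a $k$-gon adds $(1,k-1)$ to the $f$-vector;
\item a \emph{roof} on a rectangle ($N_1\subset N_0$ a pair) adds $(2,3)$.
\end{itemize}
The operation polar to a pyramid is the \emph{truncation} of a vertex. It replaces a vertex of degree $k$ with a $k$-gon whose vertices are trivalent, and it does not change the other degrees.

\begin{lemma}
\label{lem:mani}
Let us subdivide the faces of a $G$-polytope in a $G$-invariant way, by noncrossing chords or by inserting in a face a new vertex joined to three of its vertices. The resulting map is the boundary of a $G$-polytope, with the same free, mirror and polar vertices and faces.
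\end{lemma}
\begin{proof}
The graph remains simple, planar and 3-connected. By Mani's equivariant form of Steinitz's realization theorem \cite{Ma}, such a graph is the graph of a convex polytope on which all its automorphisms act by isometries. The new action of $G$ on the sphere is topologically conjugate to the old one. Since a finite subgroup of $O(3)$ is determined up to conjugacy by its quotient orbifold, the two groups are conjugate in $O(3)$.
\end{proof}

\subsection{The main theorems}

For $n\geq3$ we put $\F_n=\{f\in\F\mid f\equiv(0,2)\bmod n,\ 2f_0-f_2\geq 2n-2\}$.

\begin{teo}
\label{teo:main}
Let $G$ be a finite subgroup of $O(3)$ that contains a reflection. Then $F(G)=S^\diamond\setminus X^\diamond$, where $S\subset\F$ and $X$ are given by the following table, in which $n\geq3$.
\[
\begin{array}{l|l|l}
G & S:\text{ the vectors } f\in\F \text{ such that} & X\\ \hline
C_s & \text{no condition} & \emptyset\\
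C_{2v} & \text{no condition} & (6,6)\\
C_{2h} & f\equiv(0,0)\bmod 2 & (4,4),(6,6)\\
D_{2h} & f\equiv(0,0)\bmod 2 & (4,4),(6,6),(8,10),(10,10)\\
D_{2d} & f\equiv(0,0),(0,2)\bmod 4 & \emptyset\\
C_{nv} & f\equiv(1,1)\bmod n,\text{ or } f\in\F_n & \emptyset\\
C_{nh},D_{nh} & f\in\F_n & (2n,2n+2)\\
D_{nd} & f\equiv(0,2)\bmod 2n & \emptyset\\
T_h & f\equiv(0,2),(0,8),(6,8)\bmod 12 & (12,8),(18,20),(24,32)\\
T_d & f\equiv(0,2),(0,8),(6,8),(4,4),(4,10)\bmod 12 & (12,20),(24,44)\\
O_h & f\equiv(0,2),(0,14),(12,14),(6,8),(6,20),(18,8)\bmod 24 & (24,38),(48,86)\\
I_h & f\equiv(0,2),(0,32),(30,32),(12,20),(12,50),(42,20)\bmod 60 & (60,92),(120,212)
\end{array}
\]
\end{teo}

\begin{teo}
\label{teo:aut}
Let $G$ be any finite subgroup of $O(3)$. For all but finitely many $f\in F(G)$ there is a $G$-polytope $P$ with $f(P)=f$ whose combinatorial automorphism group $\Aut(P)$ is equal to $G$.
\end{teo}

\subsection{Cones of $f$-vectors}
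\label{sec:cones}

Until the end of Section \ref{sec:poly} the group $G$ contains a reflection. We put
\[e=(m,m),\qquad s=(m,2m),\qquad s^*=(2m,m),\qquad \C=\N e+\N s+\N s^*.\]

\begin{defin}
A \emph{cap} is a face with exactly $k$ sides on a pole of order $k\geq3$ that lies in a mirror. A $G$-polytope has property $\tau$ if it has a mirror triangle, $\varphi$ if it has a free triangle, and $\kappa$ if it has a cap. It has $\tau^*$, $\varphi^*$ or $\kappa^*$ if its polar has $\tau$, $\varphi$ or $\kappa$. A vector has one of these properties if it is the $f$-vector of some $G$-polytope that has it.
\end{defin}

Thus $\tau^*$ asks for a trivalent mirror vertex, and $\varphi^*$ for a trivalent free vertex.

\begin{lemma}
\label{lem:grow}
The following statements and their polar versions hold.
\begin{itemize}
\item[a)] If $f$ has $\tau$, then $f+is+js^*\in F(G)$ for all $i\geq1$ and $j\geq0$.
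\item[b)] If $f$ has $\varphi$, then $f+2is\in F(G)$ for all $i\geq0$.
\item[c)] If $f$ has $\kappa$, then $F(G)$ contains $f+\C$, except possibly the vectors $f+js^*$ with $j\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Pyramids on an orbit of mirror triangles add $s$, and the result has both $\tau$ and $\tau^*$. The polar operation adds $s^*$, with the same conclusion. This proves a). Pyramids on free triangles add $2s$ and create free triangles, which proves b).

A cap is a regular $k$-gon with its vertices on mirrors, and its orbit has $m/k$ elements. A storey with the same profile adds $e$, and a storey with the profile rotated by $\pi/k$ adds $s$. In both cases the top is a cap, and in the first case the result has $\tau^*$. So we obtain $f+is+le$ for $i,l\geq0$, and $f+le+js^*$ for $l\geq1$, $j\geq0$. Since $s+s^*=3e$, this gives c).
\end{proof}

The vectors $e,s,s^*$ change $(a,b)$ by $(m,m)$, $(0,3m)$, $(3m,0)$ respectively. This gives two ways of reducing Theorem \ref{teo:main} to a finite list of polytopes.

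A \emph{quadrant} is the set of the vectors of a residue class modulo $m$ that satisfy $a\geq a_0$ and $b\geq b_0$, where we take $a_0,b_0$ to be attained. Put $\alpha=(a-a_0)/m$ and $\beta=(b-b_0)/m$. Then $\alpha-\beta$ is constant modulo 3. Subtracting $e,s,s^*$ as long as possible, we reach one of the \emph{corners} of the quadrant. According to the value of $\alpha-\beta$ these are
\[(\alpha,\beta)=(0,0),\qquad\text{or}\quad(1,0)\text{ and }(0,2),\qquad\text{or}\quad(2,0)\text{ and }(0,1).\]
We call \emph{first} the corner $f$ with $\beta=0$. If there is a second corner $f'$, then $f'+s^*\in f+\C$. Lemma \ref{lem:grow} therefore implies:

\begin{cor}
\label{cor:quadrant}
A quadrant with first corner $f$ is contained in $F(G)$ if all its corners have $\kappa$, and if moreover $f$ has $\kappa^*$ or $\tau^*$, or $f+s^*$ has $\tau^*$.
\end{cor}

A residue class modulo $m$ also splits into three classes modulo $\Z s+\Z s^*$. Each of them meets $\F$ in a \emph{cone} $f+\N s+\N s^*$, whose \emph{root} $f$ satisfies $0\leq a,b<3m$. From Lemma \ref{lem:grow} a) we get:

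\begin{cor}
\label{cor:cone}
Let $f$ be the root of a cone.
\begin{itemize}
\item[a)] The cone is contained in $F(G)$ if $f$ has $\tau$ and one of $f$, $f+s^*$ has $\tau^*$. The same holds if $f$ has $\tau^*$ and $f+s$ has $\tau$.
\item[b)] The cone without its root is contained in $F(G)$ if $f+s$ has $\tau$, $f+s^*$ has $\tau^*$, and $f+s+s^*\in F(G)$. The last condition is automatic if $f+s$ or $f+s^*$ has both properties.
\end{itemize}
\end{cor}

When $f_0=f_2$, the hypothesis on $\tau^*$ follows from the one on $\tau$ by polarity.

\section{The axial groups}
\label{sec:axial}

\subsection{Polytopes described by words}

The horizontal unit vectors that lie on the mirrors of $C_{nv}$ form two orbits $A$ and $B$, with $n$ elements each. Let $Z$ be the set of the $2n$ unit bisectors between consecutive ones. We will use the profiles
\[A,\quad B,\quad Z,\quad R=A\cup B,\quad L=A\cup Z,\quad L'=B\cup Z,\quad M=A\cup B\cup Z,\quad \pt=\emptyset.\]

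A word $N_1\cdots N_r$ whose inner letters are polygonal describes a $C_{nv}$-polytope with $r$ horizontal layers. If $r$ is even, we start from the convex hull of the two middle layers at heights $\pm1$. If $r$ is odd, we start from the middle layer at height 0 and small copies of its neighbours at heights $\pm1$. The other layers are added by Lemma \ref{lem:tower}. We have
\[f_0=\sum_i\max(1,|N_i|),\qquad f_2=\sum_i|N_i\cup N_{i+1}|+(\text{number of polygonal end letters}).\]
A palindrome gives a $D_{nh}$-polytope. We get a $D_{nd}$-polytope if reversing the word has the same effect as rotating its letters by $\pi/n$, which exchanges $A$ and $B$.

The properties can be read from the word:
\begin{itemize}
\item $\tau$ holds if $A$ or $B$ is contained in exactly one of two consecutive letters;
\item $\kappa$ holds if $n\geq3$ and an end letter is $A$ or $B$;
\item for $\tau^*$ one looks at the vertices of an end layer that lie on mirrors. Such a vertex has $1+l$ edges to the next layer, where $l$ counts the vectors of the next profile in the interior of its normal cone.
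\end{itemize}

\subsection{The case $n\geq3$}

\begin{prop}
Theorem \ref{teo:main} holds for $C_{nv}$, $D_{nd}$, $D_{nh}$ and $C_{nh}$ when $n\geq3$.
\end{prop}
\begin{proof}
We start with necessity. If the two vertical poles meet a vertex and a face, then $f\equiv(1,1)\bmod n$. This can happen only for $C_{nv}$, since the other groups exchange these poles. Otherwise we may assume, by polarity, that both meet faces. Then $f\equiv(0,2)\bmod n$ and $a\geq2(n-3)$, that is, $f\in\F_n$. For $D_{nd}$ the $2n$ horizontal poles form one orbit, so $f\equiv(0,2)\bmod 2n$. If $\rho\in G$ and $f_0=2n$, the two horizontal faces are mirror images and contain all the vertices. Then $P$ is a prism, and this excludes $(2n,2n+2)$.

For sufficiency we apply Corollary \ref{cor:quadrant} to the following quadrants. Here $J$ is the convex hull of the edge midpoints of the prism $AA$, and $J'$ is the polar of $J$ with its two vertices on the vertical axis truncated.
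\[
\begin{array}{l|lll|lll}
G&\text{first corner}&&&\text{second corner}\\ \hline
C_{nv}&(n+1,n+1)&A\pt&\kappa,\kappa^*\\
C_{nv}&(2n,n+2)&AA&\kappa,\tau^*&(2n,2n+2)&AB&\kappa\\
D_{nd}&(4n,2n+2)&\text{see below}&\kappa,\tau^*&(2n,2n+2)&AB&\kappa\\
D_{nh}&(2n,n+2)&AA&\kappa,\tau^*\\
D_{nh}&(3n,2n+2)&AAA&\kappa,\tau^*&(3n,4n+2)&ABA&\kappa\\
D_{nh}&(5n,3n+2)&J'&\kappa,\tau^*&(3n,3n+2)&J&\kappa
\end{array}
\]
The missing polytope is the polar of $AB$ with its two vertices on the vertical axis truncated.

For $D_{nh}$ there remains the class $(0,2)\bmod 2n$. Let us write $[i,j]=(ni,nj+2)$. The corners are $[4,2]$ and the excluded vector $[2,2]$. The rest of this quadrant is the union of
\[[4,2]+\N s^*,\qquad[6,4]+\N s^*,\qquad[4,4]+\C,\qquad[4,6]+\N s.\]
The words $ZZ$, $ZZZ$, $ZZZZ$ give $[4,2]$, $[6,4]$ and $[8,6]=[4,4]+s^*$, all with $\tau^*$. The words $ARA$ and $AZA$ give $[4,4]$ and $[4,6]$, both with $\kappa$. So Lemma \ref{lem:grow} covers the four sets. Finally, $F(D_{nh})\subset F(C_{nh})$.
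\end{proof}

\subsection{The case $n\leq2$}

Let $P_0$ be the convex hull of the points $(\pm1,0,\pm1)$, $(0,\pm1,\pm1)$, $(\pm2,0,0)$. It is a $D_{2h}$-polytope with $f$-vector $(10,14)$. It has the trivalent mirror vertex $(1,0,1)$ and the mirror triangle with vertices $(2,0,0)$, $(0,1,\pm1)$.

\begin{prop}
Theorem \ref{teo:main} holds for $C_s$, $C_{2v}$, $C_{2h}$, $D_{2h}$ and $D_{2d}$.
\end{prop}
\begin{proof}
We start with necessity. For $D_{2d}$ the four horizontal poles form one orbit and the two vertical poles another, which gives the congruence. The groups $C_{2h}$ and $D_{2h}$ contain $-1$. So $f_0$ and $f_2$ are even, and a polytope with $f_0\leq6$ is an octahedron.

Let $G=D_{2h}$ and $f_2=10$. The number of axes that meet faces is odd, so we may assume that the vertical axis does. Its two faces are mirror images and have at least four vertices each. If $f_0=8$, then $P$ is a prism and $f_2=6$. If $f_0=10$, the number of axes that meet vertices is odd too, so one horizontal axis meets vertices and the other meets edges. Then $P$ is the convex hull of a quadrilateral prism and two points on an axis. If the sides of the base are parallel to the axes, the remaining axis meets faces. Otherwise the base is a rhombus with its vertices on the mirrors, and $P$ has 14 faces, like $P_0$. This excludes $(8,10)$ and $(10,10)$.

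Let $G=C_{2v}$ and $f=(6,6)$. By parity the two poles meet two faces, two vertices or two edges. Two polar faces need eight vertices, and two polar vertices need eight faces. So there are two polar edges. Their endpoints are four mirror vertices, and the other two vertices must form a mirror orbit. No face contains both edges, so they lie in four faces. The other two faces form a mirror orbit, against Lemma \ref{lem:mirror} b).

For sufficiency we apply Corollary \ref{cor:cone}. The table lists all the roots, up to the exchange of coordinates, and a dagger marks the excluded ones.
\[
\begin{array}{l|l|l}
G&\text{root}&\text{polytopes}\\ \hline
C_{2v}&(4,4),(5,5),(7,7),(8,8),(9,9)&AB,\ R\pt,\ L\pt,\ ARA,\ M\pt\ \ (\tau)\\
&(6,5),(6,7),(7,8)&RA,\ ZA,\ \pt RA\ \ (\tau,\tau^*)\\
&(6,6)^\dagger&(8,10)\ RZ\ (\tau);\quad(12,12)\ ARRA\\ \hline
D_{2d}&(4,4),(8,8),(12,12)&AB,\ ARB,\ ARRB\ \ (\tau)\\
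&(8,6)&ZZ\ (\tau^*);\quad(12,14)\ K\ (\tau)\\
&(8,10)&Z_1Z_2\ (\tau^*);\quad(12,18)\ RZR\ (\tau)\\
&(12,10)&LL'\ (\tau);\quad ZZZ\ (\tau^*)\\ \hline
D_{2h}&(8,8),(12,12),(14,14)&ARA,\ ARRA,\ ZLZ\ \ (\tau)\\
&(4,4)^\dagger&(8,12)\ \pt L\pt\ (\tau);\quad(16,16)\ ARRRA\\
&(6,6)^\dagger&(10,14)\ P_0\ (\tau,\tau^*)\\
&(10,10)^\dagger&(14,18)\ RLR\ (\tau);\quad(22,22)\ ZZLZZ\\
&(6,8)&\pt Z\pt;\quad(10,16)\ \pt M\pt\ (\tau);\\
&&(14,12)\ \text{polar of }K\ (\tau^*);\quad(18,20)\ \pt RRRR\pt\\
&(8,10)^\dagger&(12,18)\ RZR\ (\tau);\quad(16,14)\ LZL\ (\tau,\tau^*)\\
&(10,12)&\pt RR\pt\ (\tau);\quad(18,16)\ \text{polar of }ZMZ\ (\tau^*)
\end{array}
\]
Here $K$ is the cuboctahedron with a vertical fourfold axis, turned so that the two vertical mirrors bisect its triangles. The profile $Z_1$ is a free $C_{2v}$-orbit different from $Z$, and $Z_2$ is its rotation by $\pi/2$.

Since $C_s\subset C_{2v}$, the group $C_s$ needs only $(6,6)$, which is given by the pentagonal pyramid.

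Since $C_{2h}\subset D_{2h}$, the group $C_{2h}$ needs only $(8,10)$ and $(10,10)$. Let it be generated by $-1$ and the exchange of the first two coordinates. In the cube $[-1,1]^3$ we draw the diagonals from $(1,1,1)$ in the faces $x_1=1$ and $x_2=1$, and their opposites. Lemma \ref{lem:mani} gives $(8,10)$. The polar polytope has two mirror pentagons, and a symmetric chord in each of them gives $(10,10)$.
\end{proof}

\section{The polyhedral groups}
\label{sec:poly}

\subsection{The groups $T_d$, $O_h$ and $I_h$}

Let $\Delta$ be the regular tetrahedron, octahedron or icosahedron. It has $n_0$ vertices of degree $q$, $E$ edges and $n_2$ triangles, and
\[m=2E=qn_0=3n_2,\qquad n_0+n_2=E+2,\qquad(q-3)n_0=E-6.\]
We speak of 0-poles, 1-poles and 2-poles, according to whether they meet a vertex, an edge or a face of $\Delta$.

We use three convex hulls of $G$-orbits:
\begin{itemize}
\item the rectified polytope $\Delta_1$ (octahedron, cuboctahedron, icosidodecahedron), with $f=(E,E+2)$;
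\item the expanded polytope $\Delta_2$ (cuboctahedron, rhombicuboctahedron, rhombicosidodecahedron), with $f=(2E,2E+2)$;
\item the truncation $\Delta_3$ of $\Delta$, with $f=(2E,E+2)$.
\end{itemize}
Both $\Delta_1$ and $\Delta_2$ have caps on the 0-poles and on the 2-poles. On the 1-poles $\Delta_2$ has rectangles whose sides are bisected by the mirrors.

\begin{prop}
\label{prop:snub}
The vectors $(2E,3E+2)$ and $(4E,7E+2)$ do not belong to $F(G)$.
\end{prop}
\begin{proof}
Let $f(P)=(xE,(2x-1)E+2)$ with $x\in\{2,4\}$. No nonempty sum of some of $n_0,E,n_2$ is divisible by $2E$. So there are no polar vertices, and the 0-poles and 2-poles meet faces. The value of $f_2$ then shows that the 1-poles meet edges. Since $a=E-6=(q-3)n_0$, all the polar faces are caps and all the other faces are triangles.

The vertices of a cap are mirror vertices, and a free orbit has $4E$ elements. Hence the vertices form $x/2\leq2$ mirror orbits. A free face lies in a closed chamber of the reflection group $G$, so its vertices belong to different orbits. Therefore there are no free faces, and the $(2x-2)E$ nonpolar faces form $x-1$ orbits of mirror triangles.

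The boundary of a chamber cuts $\partial P$ in a simple closed curve $\gamma$. This curve contains exactly $x/2$ vertices of $P$, so at most $x$ nonoverlapping segments of $\gamma$ can end at a vertex of $P$. But $\gamma$ contains the following segments, each of which ends at a vertex:
\begin{itemize}
\item a radius of a cap on a 0-pole, and a radius of a cap on a 2-pole;
\item one half of a polar edge;
\item the axis of symmetry of one triangle from each of the $x-1$ orbits. Indeed the interior of this segment meets no pole, so it lies in a single wall of a chamber.
\end{itemize}
These are $x+2$ nonoverlapping segments, a contradiction.
\end{proof}

\begin{prop}
Theorem \ref{teo:main} holds for $T_d$, $O_h$ and $I_h$.
\end{prop}
\begin{proof}
By polarity we may assume that the 2-poles meet faces. The 0-poles meet vertices or faces, and the 1-poles meet vertices, edges or faces. These six cases give the residue classes of the theorem. It remains to fill the six quadrants.

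If the 0-poles meet vertices, we write $f=(n_0+xE,n_2+yE)$, where $x$ and $y$ are not both odd. The inequalities $a,b\geq0$ become $2x\geq y$ and $2y\geq x$. The corners are
\[(x,y)=(0,0);\qquad(3,2)\text{ and }(1,2);\qquad(2,1)\text{ and }(2,3).\]
The first is given by $\Delta$. Pyramids on the caps of $\Delta_1$ and $\Delta_2$ at the 0-poles give $(1,2)$ and $(2,3)$. Pyramids at the 2-poles, followed by polarity, give $(2,1)$ and $(3,2)$. All five polytopes have $\kappa$ and $\kappa^*$, so Corollary \ref{cor:quadrant} applies.

If the 0-poles meet faces, we write $f=[x,y]=(xE,yE+2)$. The inequalities become $2x-y\geq1$ and $2y\geq x$.
\begin{itemize}
\item If $x,y$ are odd, the only corner is $[1,1]$, and $\Delta_1$ has $\kappa$. Truncating the polar of $\Delta_2$ at the 0-poles and at the 2-poles gives $[5,3]=[1,1]+s^*$, with $\tau^*$.
\item If $x,y$ are even, the corners are $[4,2]$ and $[2,2]$. The first, with $\kappa$ and $\tau^*$, is obtained by truncating at the 0-poles the polytope with $f=(n_0+2E,n_2+E)$ found above. The second is given by $\Delta_2$, with $\kappa$.
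\item If $x$ is even and $y$ is odd, the corners are $[2,1]$ and $[2,3]$. The polytope $\Delta_3$ has $\kappa$ and $\tau^*$, so $[2,1]+\C\subset F(G)$. The vectors left are $[2,3]+is$, $i\geq0$. Proposition \ref{prop:snub} excludes $i=0$ and $i=1$. For $i=2$ we put roofs on the $E$ polar rectangles of $\Delta_2$, and then pyramids on the $2E$ trapezoids of these roofs. We obtain $[6,11]$ with $\tau$, and hence all $i\geq2$.\qedhere
\end{itemize}
\end{proof}

\subsection{The group $T_h$}

Here $m=12$. The eight poles of order 3 form one orbit and lie on no mirror, so there are no caps. The six poles of order 2 form a second orbit. By polarity we may assume that the poles of order 3 meet faces. Then $f\equiv(0,8)$, $(6,8)$ or $(0,2)\bmod12$, according to whether the poles of order 2 meet edges, vertices or faces. Conversely, these residues determine what each pole meets.

\begin{prop}
The vectors $(12,8)$, $(18,20)$ and $(24,32)$ do not belong to $F(T_h)$.
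\end{prop}
\begin{proof}
If $f_2=8$, then $P$ is a regular octahedron and $f_0=6$.

If $f=(18,20)$, there are six vertices on the coordinate axes, one orbit of mirror vertices and one orbit of mirror faces. There is no polar edge, against Lemma \ref{lem:mirror} b).

If $f=(24,32)$, there are six polar edges. By Lemma \ref{lem:mirror} a) their endpoints form a mirror orbit, and so the other 12 vertices do too. The faces that contain a polar edge form one mirror orbit. The remaining 12 nonpolar faces form a second mirror orbit, again against Lemma \ref{lem:mirror} b).
\end{proof}

We will modify three auxiliary polytopes by means of Lemmas \ref{lem:tower} and \ref{lem:mani}. Primes on vertices denote images under the reflection that preserves the face.
\begin{itemize}
\item $W_1$ is the regular dodecahedron truncated at its eight polar vertices. It is simple and has $f=(36,20)$. Its twelve mirror faces are heptagons $u\,g_1g_2\,w\,w'g_2'g_1'$, where $u,w,w'$ are mirror vertices and the others are free.
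\item The rhombic dodecahedron has twelve mirror faces $p\,c\,\bar p\,c'$, with $c,c'$ trivalent. The stabilizer of such a face fixes $p$ and $\bar p$. We obtain $W_2$ by truncating the trivalent vertices. It has $f=(30,20)$ and mirror hexagons $p\,g_1g_2\,\bar p\,g_2'g_1'$.
\item $W_3$ is obtained from the rhombic dodecahedron by inserting in each face a vertex joined to $c,p,c'$. It has $f=(26,36)$, with $\tau^*$ and $\varphi$. On the poles of order 3 its polar $W_3^*$ has hexagons, whose vertices are alternately mirror vertices of degree 4 and free vertices of degree 3.
\end{itemize}

\begin{prop}
Theorem \ref{teo:main} holds for $T_h$.
\end{prop}
\begin{proof}
We have the following $T_h$-polytopes.
\[
\begin{array}{l|l|l}
f&\text{polytope}&\text{properties}\\ \hline
(12,20)&\text{icosahedron}&\tau\\
(24,20)&\text{polar of the cube with six roofs}&\tau,\tau^*\\
(36,20)&W_1&\tau^*\\
(36,32)&W_1\text{ with the chords }g_1g_1'&\tau^*\\
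(36,56)&W_1\text{ with the chords }g_1g_1',\ g_1w,\ g_1'w'&\tau\\
(48,44)&W_1\text{ with new vertices joined to }u,w,w'&\tau\\ \hline
(30,32)&\text{icosidodecahedron}&\tau\\
(30,44)&\text{rhombicuboctahedron with pyramids on the six axial squares}&\tau\\
(42,44)&W_2\text{ with new vertices joined to }g_1,p,g_1'&\tau^*,\varphi\\
(66,44)&W_3\text{ truncated at the poles of order 3}&\tau^*\\ \hline
(24,14)&\text{truncated octahedron}&\tau^*\\
(24,38)&\text{the same, with a triangle of chords in each hexagon}&\varphi\\
(36,26)&W_3^*&\tau,\varphi^*\\
(36,50)&W_3^*\text{ with chords between the mirror vertices of its eight hexagons}&\tau,\varphi^*\\
&\text{on the poles of order 3}&
\end{array}
\]
Each of the three residue classes splits into three cones. We write their points as $f+is+js^*$, where $f$ is the root.

The class $(0,8)$ has the roots $(12,20)$, $(24,20)$ and $(12,8)$. The first two cones are covered by Corollary \ref{cor:cone} a). In the third, the points $(i,j)=(0,0),(1,0)$ are the excluded vectors. The points $(0,1)$, $(2,0)$, $(1,1)$ are $(36,20)$, $(36,56)$, $(48,44)$, and Lemma \ref{lem:grow} a) applied to these gives all the others.

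For the classes $(6,8)$ and $(0,2)$ we use $F(O_h)\subset F(T_h)$. This leaves only the vectors congruent to $(18,20)$ or $(12,2)$ modulo 24, together with $(24,38)$ and $(48,86)$. They are obtained from Lemma \ref{lem:grow} a), b) as follows.
\[
\begin{array}{l|l|l}
\text{root}&\text{points not in }F(O_h)&\text{obtained from}\\ \hline
(6,8)&i,j\text{ odd}&(42,44)\\
(18,20)^\dagger&i,j\text{ even}&(30,44),\ (66,44)\\
(30,32)&i,j\text{ odd}&(30,32)\\
(12,14)&i\text{ even and }j\text{ odd};\ (i,j)=(1,0),(3,0)&(36,26);\ (24,38)\\
(24,14)&i,j\text{ odd}&(24,14)\\
(24,26)&i\text{ odd and }j\text{ even}&(36,50)
\end{array}
\]
The only point not obtained is the excluded root $(18,20)$.
\end{proof}

This completes the proof of Theorem \ref{teo:main}.

\section{The automorphism group}
\label{sec:aut}

In this section $G$ is any finite subgroup of $O(3)$, and we do not use Theorem \ref{teo:main}. We put $t=|G|\,(1,2)$ and $t^*=|G|\,(2,1)$. Pyramids on an orbit of free triangles add $t$, and the truncation of an orbit of free trivalent vertices adds $t^*$. After either operation there are both a free triangle and a free trivalent vertex.

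\begin{lemma}
\label{lem:rigid}
Let $P$ be a $G$-polytope that has a free triangle and whose vertices have degree at most $d$. For every $k\geq4d$ there is a $G$-polytope $P'$ with $f(P')=f(P)+kt$ and $\Aut(P')=G$.
\end{lemma}
\begin{proof}
Let $pqw$ be the triangle. We erect $k$ orbits of pyramids in succession: one with apex $x$ on $pqw$, one with apex $y$ on $xpw$, one with apex $z_1$ on $xyp$, and one with apex $z_i$ on $xyz_{i-1}$ for $2\leq i\leq k-2$.

In the resulting polytope $P'$ the vertex $x$ has degree $k+2$ and $y$ has degree $k+1$. The $z_i$ have degree at most 4. An old vertex gains at most three edges in each old face that contains it, so its degree is at most $4d\leq k$.

An automorphism of $P'$ therefore preserves the orbits $Gx$ and $Gy$. After composing it with an element of $G$, we may assume that it fixes $x$. Then it fixes $y$, the only neighbour of $x$ in $Gy$. The two faces that contain the edge $xy$ are $xyz_{k-2}$ and $xyw$, and $z_{k-2}$ is trivalent while $w$ is not. So the automorphism fixes a flag, and it is the identity.
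\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:aut}]
Let $\Lambda=\Z t+\Z t^*$, a lattice that contains $3|G|\,\Z^2$. Suppose that the claim fails for an infinite sequence of distinct vectors $f^{(i)}\in F(G)$. After passing to a subsequence and using polarity, we may assume that they are congruent modulo $\Lambda$, that $b(f^{(i)})\to\infty$, and that $a(f^{(i)})$ is either constant or tends to infinity.

We claim that there is a $G$-polytope $P$, with a free triangle and a free trivalent vertex, such that for all large $i$
\[f^{(i)}=f(P)+k_it+l_it^*,\qquad l_i\geq0,\quad k_i\to\infty.\]
Adding $t$ changes only $b$, and adding $t^*$ changes only $a$. So it suffices to find a $G$-polytope with a free triangle in the given class modulo $\Lambda$, with the given value of $a$ if this is constant. One more orbit of pyramids then supplies the free trivalent vertex.

If $a$ is constant, a polytope with $f$-vector $f^{(i)}$ has at most $a$ nontriangular faces. For large $i$ it therefore has a nonpolar triangle. If this is a mirror triangle, we erect pyramids on mirror triangles twice. This adds $t$ and creates a free triangle.

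If $a\to\infty$, we take any $G$-polytope in the class, and a face with profile $N_0$ and stabilizer $H$. We choose an $H$-invariant polygonal profile $N$ that contains a vector outside $N_0$ with trivial stabilizer. The tower in which the pair $N,N_0$ is repeated $3|G|$ times creates a free triangle and adds an element of $\Lambda$. This proves the claim.

Let $d$ be the largest degree of a vertex of $P$. We truncate an orbit of free trivalent vertices $l_i$ times. The result has a free triangle, and its degrees are still at most $d$. As soon as $k_i\geq4d$, Lemma \ref{lem:rigid} realizes $f^{(i)}$ with automorphism group $G$, a contradiction.
\end{proof}

A linear symmetry of a polytope is determined by its action on the vertices. Hence the polytopes of Theorem \ref{teo:aut} also have $G$ as their Euclidean and as their linear symmetry group.

\section{Examples}
\label{sec:examples}

\subsection{Vectors that force chirality}

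The vectors $(24,38)$ and $(60,92)$ are those of the snub cube and of the snub dodecahedron. By Proposition \ref{prop:snub}, the chirality of these solids is forced by their rotation groups and their face numbers alone. The next vectors on the same rays, $(48,86)$ and $(120,212)$, are realized by putting an antiprism storey on the square or pentagonal faces of the snub solids, and they force chirality as well. The vectors $(72,134)$ and $(180,332)$, and all the later ones on these rays, are attained with full symmetry.

More generally, let $G$ be generated by reflections. Comparing Theorem \ref{teo:main} with Theorem 1.1 of \cite{RS}, one sees that $F(G^+)\setminus F(G)$ has at most four elements.

\subsection{A remark on dimension four}

This finiteness is special to dimension three. Let a 4-polytope with a complete graph be invariant under a reflection $\sigma$. Suppose that two vertices $v\neq w$ lie strictly on the same side of the mirror. Then the segments $[v,\sigma w]$ and $[w,\sigma v]$ cross, so they are not edges. Hence at most two vertices lie outside the mirror. The other vertices span a complete subgraph in the section by the mirror, which is a 3-polytope, so there are at most four of them.

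Therefore a single reflection already excludes the $f$-vectors of all the cyclic 4-polytopes with at least seven vertices.

\end{document}
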